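# Exact even-odd level statistics for ballistic Dyson insulators in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint law of the lowest levels of the random hopping model on a large $L\times L$ square. The relative disorder $\sigma$ may be anywhere in the ballistic range $\sigma\le L^{-1/2-\delta}$. On an explicit scale proportional to $\sigma L^{-3/2}$, the levels converge to the hard edge of the chiral orthogonal ensemble with index $L \bmod 2$. For odd $N=L^2$ the first level follows the Wigner surmise exactly. For even $N$ it follows Edelman's law, which has no level repulsion and a Gaussian tail. For both parities the states at the band center are extended, with all fractal dimensions equal to two.

## I. Introduction

Dyson's chain [1], with random bonds, and Anderson's model [2], with random site energies, differ by a symmetry. Bond disorder on a bipartite lattice pairs each level $E$ with $-E$, which makes the band center special. In two dimensions, field theory predicts a singular density of states there [3]. In wires, localization at $E=0$ depends on the parity of the number of chains [4].

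Stamatiou and Evangelou [5] found numerically a parity effect in the spectrum of finite squares. For an odd number $N$ of sites the first positive level had Wigner statistics. For even $N$ its distribution lay between Wigner and Poisson. They described it as semi-Poisson, a form also reported away from the band center [6], and read it as a faster approach to localization.

Chiral random matrix theory [7] is the natural candidate for these distributions. Its laws for the smallest singular values are known for Gaussian matrices [8] and have been proved for dense and sparse mean-field matrices with independent entries [9,10]. On lattices, bulk GOE statistics has been proved for long boxes with vanishing disorder [11] and recently for finite weakly disordered Anderson models [12]. These lattice results concern diagonal disorder, which breaks the chiral symmetry. We know of no earlier proof of hard-edge statistics for a nearest-neighbour lattice Hamiltonian.

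Here we give such a proof in the ballistic regime. It identifies both distributions, the joint law of the higher levels, and the energy scale. It also shows that in this regime the even-odd effect occurs without any localization.

Section II defines the model. Section III states and proves the results. Section IV discusses their scope, and Sec. V concludes.

## II. The chiral Hamiltonian

On the square $\{1,\dots,L\}^2$ with open boundaries and $N=L^2$ sites, consider the one-particle Hamiltonian
$$H=\sum_{e=\langle x,y\rangle}t_e\,(c_x^\dagger c_y+\text{h.c.}),\qquad t_e=1+\sigma\xi_e. \tag{1}$$
The real variables $\xi_e$ are independent. Their laws may depend on $e$ and $L$, subject to
$$\mathbb E\xi_e=0,\quad \mathbb E\xi_e^2=1,\quad \mathbb E|\xi_e|^p\le C_p\ \text{ for all }p,\quad \mathbb E\xi_e^4-(\mathbb E\xi_e^3)^2\ge1+c_0, \tag{2}$$
with fixed $C_p$ and $c_0>0$. The last condition keeps the laws away from two-valued ones. The logarithmic box distribution of Ref. [5] is included: after division by the mean hopping, a small width $W$ gives $\sigma\sim W/\sqrt{12}$. We fix $\delta\in(0,1/2]$ and assume
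$$0<\sigma\le L^{-1/2-\delta}. \tag{3}$$
Physically, the sample is shorter than the mean free path, which is roughly $\sigma^{-2}$.

The operator $\mathcal C=(-1)^{x_1+x_2}$ equals $+1$ on sublattice A and $-1$ on sublattice B, and $\mathcal CH\mathcal C=-H$. The spectrum consists of $\nu=L\bmod 2$ zeros and pairs $\pm E_j$ with $0\le E_1\le E_2\le\cdots$.

For comparison, let $\tau_1\le\dots\le\tau_k$ be the singular values of a $k\times(k+\nu)$ real standard Gaussian matrix. As $k\to\infty$, any fixed number of the $\sqrt k\,\tau_j$ converge jointly in law to points $s_1^\nu<s_2^\nu<\cdots\uparrow\infty$, the hard edge of the chiral orthogonal ensemble [13]. By Ref. [8],
$$\mathbb P(s_1^{0}>s)=e^{-s-s^2/2},\qquad \mathbb P(s_1^{1}>s)=e^{-s^2/2}. \tag{4}$$
We also use the rigidity estimate of Ref. [14], extended to $\nu=1$ by interlacing. For fixed $a>0$, with probability tending to one,
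$$\sqrt k\,\tau_j=(1+o(1))\tfrac{\pi j}{2}\quad(k^a\le j\le k^{1-a}),\qquad \sqrt k\,\tau_j\ge j/C\quad(j\ge k^a). \tag{5}$$

An event has *overwhelming probability* (w.o.p.) if, for every $D$, it fails with probability at most $L^{-D}$ for large $L$. We write $X\prec Y$ if $|X|\le L^aY$ w.o.p. for every $a>0$.

## III. Results

### A. The level statistics

Let $K_0$ be the modified Bessel function, and define $b\approx0.28$ and $\Delta$ by
$$\int_b^\infty K_0(s)^2\,ds=b\,K_0(b)^2,\qquad \Delta=\frac{2\sigma}{\sqrt b\,L^{3/2}}. \tag{6}$$
The positive root is unique, as shown in Sec. III E.

**Theorem 1.** *Assume (2) and (3), and let $L\to\infty$ with $\nu$ fixed. For every $r$,*
$$\Delta^{-1}(E_1,\dots,E_r)\ \longrightarrow\ (s_1^\nu,\dots,s_r^\nu)\quad\text{in law}.$$

Rescaled to unit mean, the limit laws of $E_1$ have the densities
$$P_{\rm odd}(S)=\frac\pi2Se^{-\pi S^2/4},\qquad P_{\rm even}(S)=a_0(1+a_0S)\,e^{-a_0S-a_0^2S^2/2}, \tag{7}$$
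where $a_0=\int_0^\infty e^{-s-s^2/2}ds\approx0.656$. The first is the Wigner surmise. The second takes the value $a_0$ at the origin, between the Wigner value $0$ and the Poisson value $1$. It differs from the semi-Poisson law $4Se^{-2S}$ both at the origin and in the tail.

### B. The participation ratio and the fractal dimensions

**Theorem 2.** *Assume (2) and (3), and fix $a\in(0,1)$. W.o.p., every normalized eigenvector $\psi$ with energy $|E|\le L^a\Delta$ satisfies $\max_x|\psi(x)|^2\le L^{2a}/N$.*

With Hölder's inequality this gives $\sum_x|\psi(x)|^{2q}=N^{1-q+o(1)}$ for every $q>0$, for the zero mode and any fixed number of low states. The participation ratio is therefore $N^{1-o(1)}$. In the convention $\sum|\psi|^{2q}\sim L^{-(q-1)D_q}$, the averaged and typical dimensions $D_q$ all equal $2$.

The rest of this section proves both theorems. We first treat disorder with a Gaussian component, part of which acts as a full Gaussian matrix on the zero modes of the clean square. This yields a local law and then the lowest levels. Section III H removes the Gaussian component.

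### C. The rescaled Hamiltonian

Conjugate $H$ by $(-1)^{x_2}$ and absorb the resulting signs into $\xi$. Then $H=H_0+\sigma V(\xi)$, where $V(\zeta)=\sum_e\zeta_e(\delta_x\delta_y^T+\delta_y\delta_x^T)$ and $H_0$ has hoppings $+1$ horizontally and $-1$ vertically.

Put $n=L+1$, $\theta_r=\pi r/n$ and $[r]=\operatorname{dist}(r,2n\mathbb Z)$. The *modes*
$$\phi_{rs}(x)=\tfrac2n\sin(\theta_rx_1)\sin(\theta_sx_2),\qquad 1\le r,s\le L,$$
diagonalize $H_0$ and satisfy $\mathcal C\phi_{rs}=\phi_{n-r,n-s}$. Their energies obey
$$|E_{rs}|=2|\cos\theta_r-\cos\theta_s|\ge4[r+s][r-s]/n^2. \tag{8}$$

Let $\Pi$ project on the $L$ zero modes $\phi_j=\phi_{jj}$. Add two null coordinates $j=0,n$ to its range. Define $z_r(j)=\sqrt{2/n}\cos(\theta_jr)$ for $0\le r,j\le n$, with an extra factor $2^{-1/2}$ when $j=0,n$. The vectors $z_r$ are orthogonal, of squared norm $1$ for $0<r<n$ and $2$ for $r=0,n$, and
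$$\Pi\delta_x=(z_{[x_1-x_2]}-z_{[x_1+x_2]})/\sqrt{2n}. \tag{9}$$

Set
$$\gamma=\sigma/\sqrt L,\qquad \varepsilon=\gamma L\le L^{-\delta},\qquad P=\gamma(H_0^2+\gamma^2)^{-1/2},\qquad w_x=\sqrt L\,P^{1/2}\delta_x,$$
and
$$h=\gamma^{-1}P^{1/2}HP^{1/2}=h_0+v(\xi),\qquad v(\zeta)=\sum_e\zeta_ev_e,\qquad v_e=\frac{w_xw_y^T+w_yw_x^T}{\sqrt L}. \tag{10}$$
Here $h_0^2+P^2=1$ and $\sum_xw_xw_x^T=LP$. We study
$$G(\eta)=(h-i\eta P)^{-1}=\gamma P^{-1/2}(H-i\gamma\eta)^{-1}P^{-1/2},\qquad m(\eta)=\frac{1}{2L}\operatorname{Im}\operatorname{Tr}PG(\eta).$$

If $X$ projects on a set of modes, then $|Xw_x|^2\le4\operatorname{Tr}(XP)/L$. By (8),
$$\operatorname{Tr}(1-\Pi)P\le C\varepsilon L\log^2L,\qquad |(1-\Pi)w_x|^2\prec\varepsilon,\qquad |w_x|\le C. \tag{11}$$
Each site has at most four bonds, so for any matrix $X$ and vector $u$,
$$\sum_e|Xv_eu|^2\le8\max_x|Xw_x|^2\,\langle u,Pu\rangle. \tag{12}$$

We use the matrix Khintchine inequality [15],
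$$\Big\|\sum_e\zeta_eU_e\Big\|\prec\Big\|\sum_eU_eU_e^T\Big\|^{1/2}+\Big\|\sum_eU_e^TU_e\Big\|^{1/2}.$$
It holds for centered Gaussian vectors $\zeta$ with covariance at most $1$. After symmetrization it also holds for independent centered variables with bounded moments. By (12), for real $X,Y$ independent of $\zeta$,
$$\|Xv(\zeta)Y^T\|\prec\|Y\|\max_x|Xw_x|+\|X\|\max_x|Yw_x|. \tag{13}$$
In particular $\|h\|\prec1$.

### D. The Gaussian component

Let $\kappa=L^{-c}$ with $0<c\le\delta/2$, and let $J=\{j:\kappa n\le j\le(1-\kappa)n\}$. Let $Q$ project on the $\phi_j$ with $j\in J$, and put $Q'=1-Q$. Let $F$ project on the modes with $r\ne s$ and $\max([r+s],[r-s])\ge\kappa n$. Both projections commute with $\mathcal C$ and $P$. By (8) and (11),
$$\operatorname{Tr}PQ'\le C\kappa L,\qquad |Q'w_x|^2\le C\kappa,\qquad \|PF\|\le\varepsilon/\kappa,\qquad |Fw_x|^2\prec\varepsilon. \tag{14}$$

**Lemma 1.** *There is a centered Gaussian vector $\zeta$ on the bonds, with covariance at most $C\kappa^{-2}$, such that $(1-F)V(\zeta)(1-F)=QV(\zeta)Q$. In real orthonormal bases of the two sublattice parts of $\operatorname{ran}Q$, the AB block of this matrix has independent entries of variance $L^{-2}$.*

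*Proof.* For $j,k\in J$, let $V^{jk}$ have amplitude $\cos(\theta_{j+k}(x_1+\frac12))\cos(\theta_{k-j}x_2)$ on the horizontal bond starting at $x$, and zero on vertical bonds. Extend $\phi_{rs}$ to all integers $r,s$. The addition formulas give
$$V^{jk}\phi_{rs}=\tfrac12\sum_{a,a'=\pm1}\cos(\theta_r+a\theta_{j+k}/2)\,\phi_{r+a(j+k),\,s+a'(k-j)}.$$
Each term shifts $(r+s,r-s)$ by $\pm(2j,2k)$ or $\pm(2k,2j)$, and $[2j],[2k]\ge2\kappa n$.

A nonzero mode outside $\operatorname{ran}F$ is therefore sent into $\operatorname{ran}F$. So is a zero mode $\phi_r$, except for terms with $r+ak\equiv0$ or $r+aj\equiv0\pmod n$. Collecting these terms,
$$(1-F)V^{jk}(1-F)=-\tfrac12c_{jk}\Theta^{jk},\qquad c_{jk}=\cos\tfrac{\theta_k-\theta_j}2\ge2\kappa,$$
$$\Theta^{jk}=\phi_j\phi_k^T+\phi_k\phi_j^T-\phi_{n-j}\phi_{n-k}^T-\phi_{n-k}\phi_{n-j}^T.$$
The $\Theta^{jk}$ with $j\le k$ and $j+k<n$ form an orthogonal basis of the symmetric matrices on $\operatorname{ran}Q$ that anticommute with $\mathcal C$. With independent standard Gaussians $g_{jk}$, take
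$$V(\zeta)=-\sum_{j\le k,\ j+k<n}\frac{2\sqrt2\,g_{jk}}{L\,c_{jk}\|\Theta^{jk}\|_{\rm HS}}\,V^{jk}.$$
This has the required compression. The coefficients of the $g_{jk}V^{jk}$ are $O(1/(L\kappa))$. The amplitude patterns are restrictions of orthogonal functions on $(\mathbb Z/2n\mathbb Z)^2$ of norm at most $2n$. The covariance bound follows. ∎

The next lemma shows that a low-energy vector cannot avoid $\operatorname{ran}Q$.

**Lemma 2.** *W.o.p., $|hu|\ge\frac34|u|$ for all $u\in\operatorname{ran}Q'$. Consequently, uniformly in all vectors $u$ and in $0<\eta\le1$,*
$$|u|\prec|Qu|+|hu|,\qquad \|G(\eta)\|\prec1/\eta. \tag{15}$$
*The bounds (15) persist under real symmetric perturbations of $h$ of norm at most $1/4$.*

*Proof.* Write $U=Qv(\xi)Q'=\sum_e\xi_eU_e$. By (9) and (14), $|Qw_x|^2\ge1/2$. Also $Qw_x\perp Qw_y$ for neighbours, and each site has at least two bonds. Hence $\sum_eU_e^TU_e\ge PQ'$.

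We claim that $\|U^TU-\sum_eU_e^TU_e\|\prec\sqrt\kappa$. The diagonal sum $\sum(\xi_e^2-1)U_e^TU_e$ is $O_\prec(L^{-1/2})$ by Khintchine's inequality.

For the sum over $e\ne f$, decoupling [16] bounds each moment of the norm by a constant times the same moment with one factor of $\xi$ replaced by an independent copy $\tilde\xi$. The decoupled sum is $\tilde U^TU-\sum\tilde\xi_e\xi_eU_e^TU_e$, and its second term is again $O_\prec(L^{-1/2})$. By (13),
$$\|\tilde U^TU\|\prec\max_x|\tilde U^Tw_x|+\sqrt\kappa\,\|\tilde U\|\prec\sqrt\kappa .$$
Here we used $\sum_e|Q'v_eQw_x|^2\le C\kappa$. This proves the claim.

Also $\|Q'v(\xi)Q'\|\prec\sqrt\kappa$. For $u\in\operatorname{ran}Q'$ it follows that
$$|hu|^2=|Uu|^2+|Q'hu|^2\ge\langle u,(P+h_0^2)u\rangle-o(1)|u|^2\ge(1-o(1))|u|^2.$$
Together with $\|h\|\prec1$, this gives the first bound in (15). For $u=G(\eta)u'$, that bound gives $|u|\prec|P^{1/2}u|+|u'|$. The Ward identity gives $\eta|P^{1/2}u|^2\le|u||u'|$, and the second bound follows. The same steps apply to the perturbed matrix, with $3/4$ replaced by $1/2$. ∎

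### E. The density of states

**Lemma 3.** *Let $m_*=\sqrt b/2$ and $\eta_L\to0$. W.o.p., $m(\eta)=m_*+o(1)$ uniformly for $L^{-\delta/20}\le\eta\le\eta_L$.*

*Proof. Reduction to Gaussian disorder.* Let $G^0=(\Pi h\Pi-i\eta)^{-1}$ on $\operatorname{ran}\Pi$. We have
$$\Pi G\Pi=G^0-G^0\,\Pi v(\xi)(1-\Pi)\,G\Pi,\qquad \|\Pi v(\xi)(1-\Pi)\|_{\rm HS}\prec\sqrt{\varepsilon L}.$$
By (11) and (15), $m=(2L)^{-1}\operatorname{Im}\operatorname{Tr}G^0+O_\prec(\sqrt\varepsilon\,\eta^{-2})$.

The $j$th derivative of $L^{-1}\operatorname{Tr}G^0$ in $\xi_e$ is $O(L^{-1-j/2}\eta^{-j-1})$. By Burkholder's inequality, this trace fluctuates by $O_\prec(L^{-1/2}\eta^{-2})$. Replacing the $\xi_e$ one at a time by Gaussians changes its mean by $O(L^{-1/2}\eta^{-4})$. It suffices to compute the Gaussian mean.

*Reduction to a chain.* For a bond with midpoint $\bar x$, put $p=[\bar x_1-\bar x_2]$ and $q=[\bar x_1+\bar x_2]$. These lie in $\{\frac12,\dots,n-\frac12\}$. The pairs that occur are those with $q\ge p+2$, each from exactly four bonds.

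Let $p_A$ and $p_B$ be the even and odd integers adjacent to $p$. Define $\mathcal A\delta_p=z_{p_A}$ and $\mathcal B\delta_p=z_{p_B}$. Then $\mathcal A\mathcal A^T$ and $\mathcal B\mathcal B^T$ are twice the projections on the even and odd $z_r$. By (9), the AB block of $\Pi h\Pi$ is
$$\sqrt{L/n}\ \mathcal A\mathcal L\mathcal B^T,\qquad \mathcal L=n^{-1/2}\sum_{p<q}g_{pq}(\delta_p-\delta_q)(\delta_p-\delta_q)^T,$$
with independent standard Gaussians $g_{pq}$. The added terms $q=p+1$ contribute zero.

We use the known decomposition of this random Laplacian [17]. For symmetric $\Theta$ annihilating the constants,
$$\operatorname{Var}\operatorname{Tr}\Theta\mathcal L=\sum_p\Theta_{pp}^2+\tfrac2n\operatorname{Tr}\Theta^2+\tfrac1n(\operatorname{Tr}\Theta)^2 .$$
Up to bounded rank and a scalar of size $n^{-1/2}$, $\mathcal L$ is thus distributed as $D+X$. Here $D$ is a standard Gaussian diagonal matrix, and $X$ is an independent GOE matrix with off-diagonal variance $1/n$.

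Let $\mathcal D=\mathcal AD\mathcal B^T+\mathcal BD\mathcal A^T$, and define $\mathcal X$ in the same way from $X$. Apart from its two end bonds, $\mathcal D$ is Dyson's chain with standard Gaussian hoppings.

Put $\mathcal G=(\mathcal D+\mathcal X-i\eta)^{-1}$ and $i\bar g=\mathbb E\,n^{-1}\operatorname{Tr}\mathcal G$, so that $m=\bar g/2+o(1)$. Gaussian integration by parts in $X$ gives $\mathbb E_X\mathcal X\mathcal G=-\mathbb E_X\mathcal S\mathcal G$, with
$$\mathcal S=\tfrac2n\operatorname{Tr}\mathcal G+\tfrac1n\operatorname{Tr}(\mathcal B^T\mathcal G\mathcal A)\,(\mathcal A\mathcal B^T+\mathcal B\mathcal A^T)+O\big(\tfrac1{n\eta}\big).$$
We used that the two sublattice traces of $\mathcal G$ differ by at most $1/\eta$. The second trace is odd under $(D,X)\to-(D,X)$, so it has mean zero. Both normalized traces have variance $O(n^{-1}\eta^{-4})$ by the Poincaré inequality.

Put $\omega=\eta+2\bar g$. Then $(\mathcal D-i\omega)\mathbb E_X\mathcal G=1$ up to an error of mean norm $O(n^{-1/2}\eta^{-3})$. Taking the trace of the solution gives
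$$1-2f(\omega)=\eta/\omega+O(n^{-1/2}\eta^{-5}),\qquad f(\omega)=\int\frac{\varrho(dE)}{E^2+\omega^2}, \tag{16}$$
where $\varrho$ is the density of states of the infinite chain.

*The chain.* Following Dyson [1], $\omega f(\omega)=\mathbb E(\omega+\Sigma_1+\Sigma_2)^{-1}$. The $\Sigma_i$ are independent and have the stationary law of the continued fraction $\Sigma\mapsto g^2/(\omega+\Sigma)$, with $g$ standard Gaussian. Substitution shows that this law has density proportional to $[\Sigma(\omega+\Sigma)]^{-1/2}e^{-\omega\Sigma/2}$.

Write $\Sigma=\omega\sinh^2(u/2)$ and $b'=\omega^2/4$. Then $u>0$ has density $e^{-b'\cosh u}/K_0(b')$, and $\omega+\Sigma_1+\Sigma_2=\frac\omega2(\cosh u_1+\cosh u_2)$. Therefore
$$2f(\omega)=\frac{1}{b'K_0(b')^2}\int_{b'}^\infty K_0(s)^2\,ds.$$
The function $f$ decreases strictly from $\infty$ to $0$, so (6) has a unique root. Equation (16) first gives $\omega\ge2\sqrt b-o(1)$. Its right side then tends to zero, so $\omega\to2\sqrt b$ and $\bar g\to\sqrt b$. ∎

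### F. The local law

Here and in Sec. III G we assume that $\xi=\xi'+\beta g$, where $\beta>0$ is fixed and $g$ is a standard Gaussian vector independent of $\xi'$.

**Proposition 4.** *Fix $\alpha\in(0,1/2)$. For deterministic real unit vectors $u,u'$,*
$$\langle u,G(\eta)u'\rangle\prec1\qquad(L^{-1+\alpha}\le\eta\le1).$$
*W.o.p., $m(\eta)=m_*+o(1)$ uniformly for $L^{-1+\alpha}\le\eta\le L^{-1/2}$. Both statements remain true if an independent Gaussian summand of $\beta g$, with covariance at most $L^{-1/2}$, is left out.*

*Proof.* Leaving out the summand changes $h$ by $O_\prec(L^{-1/4})$ in norm. This preserves (15) and Lemma 3, so we treat both cases together. Take $\kappa=L^{-c}$, with $c$ sufficiently small in terms of $\alpha$ and $\delta$.

*Comparison of two resolvents.* Let $R(\omega)=(h-i\omega Q)^{-1}$ and $\mu(\omega)=(2L)^{-1}\operatorname{Im}\operatorname{Tr}QR(\omega)$. Subscripts denote matrix elements. At equal arguments $\eta\le1$,
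$$G-R=i\eta\,RPQ'G,\qquad \eta|QRu|^2=\operatorname{Im}R_{uu},\qquad \eta|P^{1/2}Gu|^2=\operatorname{Im}G_{uu}.$$
By (15), $\eta|Ru|^2\prec\operatorname{Im}R_{uu}+\eta$. Hence
$$|G_{uu'}-R_{uu'}|\prec(\operatorname{Im}R_{uu}+\eta)^{1/2}(\operatorname{Im}G_{u'u'})^{1/2}. \tag{17}$$
Thus each of $\operatorname{Im}G_{uu}+\eta$ and $\operatorname{Im}R_{uu}+\eta$ dominates the other in the sense of $\prec$. Moreover
$$\operatorname{Tr}P\operatorname{Im}R\le\eta\sum_{j\in J}|R\phi_j|^2\prec L(\mu+\eta),$$
so $m\prec\mu+\eta$. Lemma 3 now gives, w.o.p.,
$$\mu(\omega)\ge\kappa\qquad(\kappa^{30}\le\omega\le\kappa^5). \tag{18}$$

The matrix $QRQ$ is the resolvent of a symmetric Schur complement, or a limit of such resolvents. So $\|QRQ\|\le1/\omega$, and $\mu=(2L)^{-1}\sum_i\omega/(\lambda_i^2+\omega^2)$ with at most $L$ terms. Differentiation and the Cauchy–Schwarz inequality give
$$\mu\le\frac1{2\omega},\qquad |\mu'|\le\frac\mu\omega,\qquad \frac{\omega}{\mu(\omega)}-\omega^2\ \text{ is nondecreasing}. \tag{19}$$

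Chiral symmetry makes $\operatorname{Tr}QR$ purely imaginary. Transposition gives $\operatorname{Tr}\mathcal ChR=0$, whence $\operatorname{Tr}\mathcal CQR=i\nu/\omega$. Put $Z=v(\zeta)$, with $\zeta$ from Lemma 1, and $Z^0=QZQ$. Averaging over $Z$ alone,
$$\mathbb E_Z[Z^0RZ^0]=i\mu Q+O\big(1/(L\omega)\big) \tag{20}$$
in operator norm.

*The flow.* We use the random characteristics of von Soosten and Warzel [18]. Let $t=\kappa^3$. By Lemma 1 we may write $h=h(t)$, where $h(s)=h(0)+Z_s$. Here $Z_s$ is a Brownian motion independent of $h(0)$, with $Z_1$ distributed as $Z$.

Since $\sup_{s\le t}\|Z_s\|\prec\sqrt\kappa$, Lemma 2 gives, w.o.p.,
$$|u|\le\kappa^{-1}(|Qu|+|h(s)u|)\quad\text{for all }u\text{ and }s\le t. \tag{21}$$
Define $R_s,\mu_s$ from $h(s)$. Then (21) implies $\|R_s(\omega)\|\le C\kappa^{-2}/\omega$ for $\omega\le1$.

For $\omega_0\in[\kappa^5,1]$, solve $\dot\omega_s=-\mu_s(\omega_s)$. Itô's formula for $R=R_s(\omega_s)$ reads
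$$dR=-R\,dZ_s\,R+R\big(\mathbb E_Z[ZRZ]-i\mu_sQ\big)R\,ds. \tag{22}$$

Let $\mathcal U$ consist of the two given vectors, all modes, and the normalized nonzero vectors $w_x$, $Fw_x$, $(1-F)w_x$. Stop at time $t$, or earlier when one of the following occurs:

1. $\omega_s=L^{-1+\alpha}$;
2. (21) fails;
3. $|\mu_s(\omega_s)-\mu_0(\omega_0)|=\kappa^6$;
4. $|R_s(\omega)_{uu'}|=\kappa^{-8}$ for some $u,u'\in\mathcal U$ and $\omega\in[\omega_s,1]$.

Write $\lesssim$ for inequalities up to a factor $\kappa^{-C}$ with an absolute constant $C$. Before stopping, $|Ru|^2\lesssim1/\omega_s$ for $u\in\mathcal U$, by (21) and the Ward identity.

Decompose $Z=Z^0+FZ+(1-F)ZF$. In the quadratic variation rate of $R_{uu'}$, the first part contributes at most $C|Ru|^2|Ru'|^2/L$. For the second, (12) gives the bound
$$C\kappa^{-2}\max_x|\langle u',Rw_x\rangle|^2\,\|PF\|\,|Ru|^2,$$
and the third is similar. The total rate is $\lesssim1/(L\omega_s^2)+\varepsilon/\omega_s$.

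In the drift, the error in (20) contributes $\lesssim1/(L\omega_s^2)$. Each remaining term has the form
$$\mathbb E_Z\,u^TRF_1ZF_2\,R\,F_3ZF_4Ru',$$
where $F_i\in\{F,1-F\}$ and at least one $F_i$ equals $F$. For the middle factor insert
$$R=R_s(1)-i\int_{\omega_s}^1R_s(a)QR_s(a)\,da.$$
We have $\|R_s(1)\|\lesssim1$ and $|QR_s(a)F_iw_x|^2\lesssim|F_iw_x|^2/a$. The Cauchy–Schwarz inequality, (12) and (14) bound the term by
$$\lesssim\|PF_1\|^{1/2}\max_x|F_2w_x|\,\max_x|F_3w_x|\,\|PF_4\|^{1/2}\,|Ru||Ru'|\lesssim\sqrt\varepsilon/\omega_s.$$

If $\mu_0(\omega_0)\ge2\kappa^6$, then $ds\le\kappa^{-6}|d\omega_s|$. Otherwise $\omega_s\ge\kappa^5/2$ throughout. In both cases $\int ds/\omega_s\lesssim1$ and $\int ds/\omega_s^2\lesssim L^{1-\alpha}$. The exponential martingale inequality gives, w.o.p. and up to stopping,
$$|R_s(\omega_s)_{uu'}-R_0(\omega_0)_{uu'}|\le\kappa^{-C}(L^{-\alpha/2}+\sqrt\varepsilon)\le\kappa^{40}. \tag{23}$$

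Apply (23) on a grid of starting points of mesh $L^{-10}$. Since $\mu$ is a normalized sum of entries, condition 3 is never met.

Suppose that condition 4 is first met at $(s,\omega)$. Then $\omega<\kappa^5$, and by (19) the characteristic through this point starts in $[\kappa^5,1)$. Also by (19),
$$\partial\omega_s/\partial\omega_0\le\omega_0/\omega_s\le L,$$
while $R_s$ is $L^3$-Lipschitz in $\omega$. The next grid characteristic above it, together with (23), gives $|R_s(\omega)_{uu'}|\le C\kappa^{-7}$. This is a contradiction.

The same interpolation extends (23), with error $2\kappa^{40}$, to all starting points.

*The endpoints.* Say that a characteristic *survives* if it stays above $L^{-1+\alpha}$ before time $t$. For such a characteristic,
$$\mu_t(\omega_t)=\mu_0(\omega_0)+O(\kappa^{40}),\qquad \omega_0=\omega_t+t\mu_0(\omega_0)+O(\kappa^{40}).$$
By (18), the one starting at $\kappa^5$ cannot end in $[\kappa^{30},\kappa^5]$. Hence some $a\in(\kappa^5,1)$ flows to $\kappa^{30}$, and (18) gives $a\ge\kappa^4$.

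Every surviving $a'\in[\kappa^5,a]$ satisfies $a'=t\mu_0(a')+O(\kappa^{30})$, and thus $a'/\mu_0(a')=t+O(\kappa^{28})$. By (19), $a^2-a'^2=O(\kappa^{28})$. It follows that
$$a-a'=O(\kappa^{24}),\qquad \mu_0(a')=\mu_0(a)+O(\kappa^{21}).$$
In particular the characteristic from $\kappa^5$ does not survive, so the endpoints cover $[L^{-1+\alpha},\kappa^5]$. We conclude that $|R(\omega)_{uu'}|\le\kappa^{-8}$ on $[L^{-1+\alpha},1]$, and that $\mu$ is constant up to $O(\kappa)$ on $[L^{-1+\alpha},\kappa^{30}]$.

By (17), $G_{uu'}\prec\kappa^{-8}$. Since $c$ is arbitrarily small, $G_{uu'}\prec1$. Using (17) again, $\operatorname{Im}R_{uu}\prec1$. Finally,
$$\operatorname{Tr}PG-\operatorname{Tr}QR=\operatorname{Tr}PQ'G+i\eta\operatorname{Tr}(PQ'GQR).$$
Evaluate the right side in the basis of modes. The Ward identities and (14) bound it by $O_\prec(\kappa L)$. So $m(\eta)=m(\kappa^{30})+O_\prec(\kappa)$ on $[L^{-1+\alpha},\kappa^{30}]$, and Lemma 3 completes the proof. ∎

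### G. The lowest levels

Put $\mathsf H=H/\Delta$ and $\ell=\gamma/\Delta=m_*L$, and write $\lambda_j=E_j/\Delta$. Then
$$(\mathsf H-ia)^{-1}=\ell^{-1}P^{1/2}G(a/\ell)P^{1/2}.$$
Proposition 4 gives $\operatorname{Im}\operatorname{Tr}(\mathsf H-ia)^{-1}=2+o(1)$ for $L^{\alpha}\le a\le L^{1/3}$. The spectrum is symmetric, so the continuity theorem for Stieltjes transforms gives, w.o.p.,
$$\lambda_j=(1+o(1))\,\pi j/2\qquad(L^{2\alpha}\le j\le L^{1/4}). \tag{24}$$
We now take $\alpha=\delta/10^4$ and
$$k=\lfloor L^{\delta/100}\rfloor,\qquad T=k^4,\qquad y=k^{9/2},\qquad \kappa=L^{-\delta/3}.$$
In the rest of this subsection, all estimates hold with probability tending to one.

*Replacing the last increment.* We split off a short Gaussian increment, as is also done in Ref. [12]. Write $\mathsf H=\mathsf H_1+V_1$, where $V_1=L\sqrt T\,V(\zeta)$ is independent of $\mathsf H_1$. The corresponding summand of $\xi$ has covariance at most $CT/(L\kappa^2)\le L^{-1/2}$. Thus Proposition 4 and (24) also hold for $\mathsf H_1$.

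Let $V_2$ be a chiral matrix, independent of $\mathsf H_1$, whose entire AB block has independent centered Gaussian entries of variance $T$. By Lemma 1 we may couple it so that $QV_2Q=QV_1Q$. Put $\mathsf H_2=\mathsf H_1+V_2$.

Define $\Lambda>0$ by
$$\Lambda^2=\int_y^\ell(\mathsf H_1^2+a^2)^{-1}da+P/L.$$
It satisfies
$$\|\Lambda\|^2\le2/y,\qquad |\Lambda u|^2\prec\langle u,Pu\rangle/L,\qquad \|\Lambda^{-1}(\mathsf H_1-iy)^{-1}\Lambda^{-1}\|\prec1. \tag{25}$$
The middle bound, for deterministic real $u$, is Proposition 4. The last follows from $\|G(1)\|\prec1$ and
$$(\mathsf H_1-iy)^{-1}=(\mathsf H_1-i\ell)^{-1}-i\int_y^\ell(\mathsf H_1-ia)^{-2}da.$$
If $\|\Lambda V\Lambda\|$ and $\|\Lambda V'\Lambda\|$ are at most a negative power of $L$, a Neumann series therefore gives
$$\|(\mathsf H_1+V-iy)^{-1}-(\mathsf H_1+V'-iy)^{-1}\|\prec y^{-1}\|\Lambda(V-V')\Lambda\|. \tag{26}$$

By (25) and (14), $\|\Lambda\|_{\rm HS}\prec1$ and $\|\Lambda Q'\|_{\rm HS}\prec\sqrt\kappa$. Khintchine's inequality and a Gaussian variance computation give
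$$\|\Lambda V_2\Lambda\|\prec\sqrt{T/y}=k^{-1/4},\qquad \|\Lambda(V_2-QV_2Q)\Lambda\|_{\rm HS}\prec\sqrt{T\kappa}.$$
Next, $V_1-QV_1Q=FV_1+(1-F)V_1F$. We have $|\Lambda F\delta_x|^2\prec\varepsilon L^{-2}$ and $|\Lambda\delta_x|^2\prec L^{-2}$. Summing variances over the bonds gives
$$\|\Lambda(V_1-QV_1Q)\Lambda\|_{\rm HS}\prec\sqrt{T\varepsilon}/\kappa\le\sqrt{T\kappa}.$$
Apply (26), and then Weyl's inequality to the imaginary parts of the resolvents. This yields
$$|\lambda_j(\mathsf H)^2-\lambda_j(\mathsf H_2)^2|\prec y^2\sqrt{T\kappa}\le k^{-5}\qquad(j\le2k). \tag{27}$$

*Removing $k$ rows.* Condition on $\mathsf H_1$. Choose a basis on sublattice B in which its BA block has orthogonal rows, of lengths $d_j=\lambda_j(\mathsf H_1)$. Let $M$ be the BA block of $\mathsf H_2$. Let $M'$ be $M$ without its first $k$ rows, and let $M'^+$ be its pseudoinverse.

For $\Omega=M'^+(M'^+)^T$ we claim that
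$$\operatorname{Tr}\Omega\ge1/(Ck),\qquad \|\Omega\|\le Ck^{-3/2}. \tag{28}$$
By interlacing, (24) and (27), $M'$ has $k$ singular values below $Ck$. This proves the first bound.

For the second, let $I_1$ project on the first $k$ basis vectors, and write $(1-I_1)\mathsf H_2(1-I_1)=\mathsf H_1+V_3$. Since $d_k\le Ck$,
$$\|\Lambda V_3\Lambda\|\prec k/y+\sqrt{T/y}.$$
Let $\psi$ be the unit eigenvector of $\mathsf H_1+V_3$ built from the lowest singular vectors of $M'$. Its eigenvalue $E$ is at most $y$. By (26),
$$\psi=(E-iy)(\mathsf H_1-iy)^{-1}\psi+o(1).$$
Let $I_2$ project on the rows $j>k$ with $d_j\le10y$; it has rank at most $Cy$. The last identity shows that the lowest left singular vector of $M'$ has projection of norm at least $1/2$ on $\operatorname{ran}I_2$. Hence $\|M'^+\|\le2\|M'^+I_2\|$.

We bound this norm with a Gaussian test vector, as in Ref. [19]. For a fixed unit vector $u$, the quantity $|M'^+u|^{-1}$ is the distance from $u^TM'$ to the span of the $u'^TM'$ with $u'\perp u$. This span is independent of $u^TM'$ and has codimension $k+\nu+1$. So $|M'^+u|^{-2}$ stochastically dominates $T\chi^2_{k+1}$.

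Now let $u$ be an independent standard Gaussian vector in $\operatorname{ran}I_2$, and take $p=k/2$. The $L^p$ norm of $|M'^+u|$ is at most $C\sqrt{y/(Tk)}$. Keeping only the top singular direction shows that it is at least $\sqrt k/C$ times the $L^p$ norm of $\|M'^+I_2\|$. By Markov's inequality,
$$\|M'^+I_2\|\le C\sqrt{y/T}/k=Ck^{-3/4}.$$
This proves (28).

*Restoring the rows.* Let $\tilde M$ be $M$ with $d_1,\dots,d_k$ replaced by zero. Its first $k$ rows form $\sqrt T\,\mathsf G$, where $\mathsf G$ is standard Gaussian and independent of $M'$.

Following an idea of Tao and Vu [9], we project these rows on $\ker M'$. If $\mathcal N$ is an isometry onto this kernel, then $Y=\mathsf G\mathcal N$ is a $k\times(k+\nu)$ standard Gaussian matrix, independent of $(M',\mathsf GM'^+)$. Finding the solution of least norm of $\tilde Mu=u'$ gives
$$\tilde M^+=[\,0,\ M'^+]+\mathcal NY^+\Phi,\qquad \Phi=[\,T^{-1/2}I,\ -\mathsf GM'^+].$$

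Let $\tau_j$ and $o_j$ be the singular values and left singular vectors of $Y$, and put $f_j=\Phi^To_j$. The two terms in $\tilde M^+$ have orthogonal ranges, so
$$(\tilde M\tilde M^T)^{-1}=\sum_{j\le k}\tau_j^{-2}f_jf_j^T+0\oplus(M'M'^T)^{-1}. \tag{29}$$
The Gram matrix of the $f_j$ has the law of $T^{-1}\delta_{ij}+g_i^T\Omega g_j$, with independent standard Gaussian vectors $g_j$. Put $\mathcal Z=T^{-1}+\operatorname{Tr}\Omega$. By (28) and concentration of Gaussian quadratic forms,
$$\langle f_i,f_j\rangle=\mathcal Z\big(\delta_{ij}+O_\prec(k^{-1/4})\big).$$

The terms $j\le k^{1/8}$ in (29) thus sum to a matrix with nonzero eigenvalues $(1+o(1))\mathcal Z\tau_j^{-2}$. By (5), all other terms have total norm at most $C\mathcal Zk^{7/8}$. For $j\le j_0=\lfloor k^{1/20}\rfloor$ we have $\tau_j^{-2}\ge k^{9/10}/C$, so those other terms are negligible.

Finally, $M=\tilde M\big(1+\tilde M^+(M-\tilde M)\big)$, and
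$$\|\tilde M^+(M-\tilde M)\|\le d_k/(\sqrt T\,\tau_1)\to0.$$
We obtain
$$\lambda_j(\mathsf H_2)=(1+o(1))\,\tau_j/\sqrt{\mathcal Z}\qquad\text{uniformly for }j\le j_0.$$
At $j=j_0$, equations (5), (24) and (27) force $k\mathcal Z\to1$. For fixed $j$, equation (27) then gives $\lambda_j(\mathsf H)=\sqrt k\,\tau_j+o(1)$. This proves Theorem 1 for disorder with a Gaussian component.

### H. The general hopping distribution

We use four-moment comparison [20], with an induction on scales as in Ref. [21].

*Matching moments.* For any $m_3,m_4$ with $m_4\ge m_3^2+1$, there is a law with first four moments $0,1,m_3,m_4$. It is supported on $0$ and the roots of $u^2-m_3u-(m_4-m_3^2)$. By (2), for small fixed $\beta$ we can therefore choose uniformly bounded independent $\xi'_e$ such that $\xi'_e+\beta g_e$ has the same first four moments as $\xi_e$.

Replace these variables by the $\xi_e$ one bond at a time, and call the intermediate ensembles *hybrids*. Put
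$$\hat G_{xy}(z)=\varepsilon(H-\gamma z)^{-1}_{xy},\qquad \Gamma(z)=\max_{x,y}|\hat G_{xy}(z)|\le L/|\operatorname{Im}z|.$$
Then $\hat G_{xy}(i\eta)=\langle w_x,G(\eta)w_y\rangle$. The spectral theorem and the resolvent identity give
$$\Gamma(z)\le\frac{7\eta}{|\operatorname{Im}z|}\Gamma(i\eta)\quad(|z|\le\eta),\qquad |\partial_{\xi_e}^j\hat G_{xy}|\le C_jL^{-j/2}\Gamma^{j+1}. \tag{30}$$

*The resolvent bound.* We claim that $\Gamma(i\eta)\prec1$ for all hybrids and all $L^{-1+\alpha}\le\eta\le1$. At $\eta=1$ this is Lemma 2. Suppose it holds at some scale between $\eta$ and $L^{1/100}\eta$. By (30), $\Gamma(i\eta)\prec L^{1/100}$.

By the resolvent identity, this bound persists when one $\xi_e$ is changed by $O_\prec(1)$. Such a change moves each entry by $o(1)$.

Fix $p$ and let $\mathcal F=|\hat G_{xy}(i\eta)|^{2p}$. Its fifth derivative in $\xi_e$ is at most $C_pL^{-5/2}(1+\Gamma)^{10}(1+\mathcal F)$. Expand to fourth order about $\xi_e=0$. The matching moments cancel, so consecutive hybrids satisfy
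$$|\mathbb E_i\mathcal F-\mathbb E_{i-1}\mathcal F|\le L^{-9/4}(1+\mathbb E_{i-1}\mathcal F).$$
Exceptional events are negligible by the deterministic bound on $\Gamma$ and (2).

There are fewer than $2L^2$ replacements, so $1+\mathbb E_i\mathcal F\le2(1+\mathbb E_0\mathcal F)$. The right side is $L^{o(1)}$ by Proposition 4. Since $p$ is arbitrary, $\Gamma(i\eta)\prec1$. At most 100 such steps prove the claim.

*Proof of Theorem 2.* An eigenvector with $|E|\le\gamma\eta$ satisfies
$$|\psi(x)|^2\le2\gamma\eta\operatorname{Im}(H-i\gamma\eta)^{-1}_{xx}\le2\eta\,\Gamma(i\eta)/L.$$
Take $\eta=L^a/\ell$ and apply the claim. ∎

*Proof of Theorem 1.* Let $\varphi\ge0$ be smooth and compactly supported, and put $X=\operatorname{Tr}\varphi(H/\Delta)$. For $e=\langle x,y\rangle$, the Helffer–Sjöstrand formula gives
$$\partial_{\xi_e}X=\frac{2\sigma}\Delta\,\varphi'(H/\Delta)_{xy}=\frac{2}{\pi\sqrt L}\int_{\mathbb C}\bar\partial\tilde\varphi(z)\,\hat G_{xy}(z/\ell)\,d^2z.$$
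Here $\tilde\varphi$ is a compactly supported extension of $\varphi'$ with $|\bar\partial\tilde\varphi|\le C|\operatorname{Im}z|^6$.

Since $\alpha$ is arbitrary, the claim and (30) give $\Gamma(z/\ell)\prec1/|\operatorname{Im}z|$ on the support. Hence $\partial^j_{\xi_e}X\prec L^{-j/2}$ for $1\le j\le5$, also along each replacement.

Each replacement thus changes $\mathbb Ee^{-X}$ by at most $L^{-5/2+o(1)}$, and all of them together by $o(1)$. The rescaled spectrum of $H$ therefore has the limiting Laplace functional found in Sec. III G. Its limit is the locally finite point process $\nu\delta_0+\sum_j(\delta_{s_j^\nu}+\delta_{-s_j^\nu})$. Convergence of the ordered levels follows. ∎

## IV. Discussion

The scale $\Delta$ is the same for even and odd $N$. Parity enters only through the number of columns of the Gaussian matrix $Y$. The extra column for odd $N$ produces level repulsion and raises the mean of the limit law by the factor $\sqrt{\pi/2}/a_0\approx1.91$. A first-level distribution closer to Poisson is therefore not in itself evidence of localization: here it occurs with fully extended states.

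The result goes beyond degenerate perturbation theory. The clean zero modes spread into a band of width about $\sigma L^{-1/2}$, while the nearest nonzero clean level is of order $L^{-2}$. For $\sigma\gg L^{-3/2}$ other levels enter this band. Lemma 2 controls them throughout the range (3).

Equations (6) and (7) have no fitted parameter. They could be tested in square waveguide arrays with weakly random couplings, where chiral disorder is already studied [22].

The theorems do not cover fixed disorder as $L\to\infty$, hoppings of zero mean, or two-valued hoppings. In particular, they do not contradict the multifractality reported in Ref. [5] at fixed $W$. They also say nothing about the very large scales at which the singularities of Ref. [3] are expected.

## V. Conclusion

For ballistic two-dimensional Dyson insulators we have proved that the lowest levels follow the chiral orthogonal ensemble with index $L\bmod2$, on the scale $\Delta=2\sigma b^{-1/2}L^{-3/2}$. The first level obeys the Wigner surmise for odd $N$ and Edelman's law for even $N$. The corresponding states are extended in both cases. Extending these results to samples larger than the mean free path remains open.

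## References

1. F. J. Dyson, Phys. Rev. **92**, 1331 (1953).
2. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
3. R. Gade and F. Wegner, Nucl. Phys. B **360**, 213 (1991); O. Motrunich, K. Damle and D. A. Huse, Phys. Rev. B **65**, 064206 (2002).
4. P. W. Brouwer, C. Mudry, B. D. Simons and A. Altland, Phys. Rev. Lett. **81**, 862 (1998).
5. G. T. Stamatiou and S. N. Evangelou, arXiv:2007.04053.
6. S. N. Evangelou and D. E. Katsanos, arXiv:cond-mat/0206089.
7. J. J. M. Verbaarschot and I. Zahed, Phys. Rev. Lett. **70**, 3852 (1993).
8. A. Edelman, SIAM J. Matrix Anal. Appl. **9**, 543 (1988); Linear Algebra Appl. **159**, 55 (1991).
9. T. Tao and V. Vu, Geom. Funct. Anal. **20**, 260 (2010).
10. Z. Che and P. Lopatto, Electron. J. Probab. **24**, no. 9 (2019).
11. B. Valkó and B. Virág, arXiv:0912.0097; C. Sadel and B. Virág, arXiv:1411.1040.
12. *Delocalization and Bulk Universality for Finite-Volume Anderson Models at Weak Disorder*, arXiv:2612.36895.
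13. J. A. Ramírez and B. Rider, Commun. Math. Phys. **288**, 887 (2009), Theorem 1.
14. O. Ajanki, L. Erdős and T. Krüger, arXiv:1311.2016, Theorem 1.1 and the rigidity estimate following it.
15. J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).
16. V. H. de la Peña, Ann. Probab. **20**, 1877 (1992).
17. W. Bryc, A. Dembo and T. Jiang, Ann. Probab. **34**, 1 (2006); J. Huang and B. Landon, Ann. Inst. H. Poincaré Probab. Statist. **56**, 120 (2020).
18. P. von Soosten and S. Warzel, Lett. Math. Phys. **109**, 905 (2019).
19. A. Sankar, D. A. Spielman and S.-H. Teng, SIAM J. Matrix Anal. Appl. **28**, 446 (2006); P. Bürgisser and F. Cucker, *ibid.* **31**, 2769 (2010).
20. T. Tao and V. Vu, Acta Math. **206**, 127 (2011); L. Erdős, H.-T. Yau and J. Yin, Probab. Theory Relat. Fields **154**, 341 (2012).
21. A. Knowles and J. Yin, Probab. Theory Relat. Fields **169**, 257 (2017).
22. H. E. Kondakci, A. F. Abouraddy and B. E. A. Saleh, Nature Phys. **11**, 930 (2015).
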